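\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{\textsc{Elementary counterexamples for percolation on unimodular random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Angel and Hutchcroft: a unimodular random graph of bounded degree can have $p_c<1$ and percolate at $p_c$, and it can be nonamenable and have $p_c=p_u$. Both examples are built from square lattices whose edges are replaced by finite series-parallel networks. The thresholds are explicit, and the first example is planar.
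\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph. \textbf{Bernoulli bond percolation} on $G$ is the random subgraph $G[p]$ formed by declaring the edges open independently with probability $p$ and keeping the open ones. Its components are called \textbf{clusters}. The \textbf{critical parameter} and the \textbf{uniqueness threshold} are
\begin{align*}
p_c(G)&=\inf\{p: \text{almost surely, $G[p]$ has at least one infinite cluster}\},\\
p_u(G)&=\inf\{p: \text{almost surely, $G[p]$ has exactly one infinite cluster}\}.
\end{align*}
We call $G$ \textbf{nonamenable} if there is $c>0$ such that $|\partial_E K|\geq c\sum_{v\in K}\deg(v)$ for all finite sets of vertices $K$, where $\partial_E K$ consists of the edges joining $K$ to its complement. Two conjectures of Benjamini and Schramm \cite{BS} have guided much of the work on these thresholds.

\begin{conjecture}
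On a quasi-transitive graph with $p_c<1$, all clusters at $p_c$ are almost surely finite.
\end{conjecture}

\begin{conjecture}
The quasi-transitive graphs with $p_c<p_u$ are exactly the nonamenable ones.
\end{conjecture}

Amenable quasi-transitive graphs have $p_c=p_u$ by \cite{BK,GKN}, and the first conjecture was proved for nonamenable unimodular graphs in \cite{BLPS}. Proofs of both conjectures in full have recently been announced \cite{OA1,OA2}. Aldous and Lyons \cite{AL} carried much of the classical theory over to \emph{unimodular random rooted graphs}, but Angel and Hutchcroft \cite{AH} discovered that neither conjecture extends to this setting, even when the degrees are bounded.

In this note we give simpler proofs of their two theorems, in the following explicit forms.

\begin{theorem}\label{thm:critical}
There is a unimodular random rooted graph $(G,\rho)$ such that, almost surely, $G$ is planar, has degrees at most $8$, has $p_c(G)=\sqrt{27/32}$, and $G[p_c]$ has an infinite cluster.
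\end{theorem}

\begin{theorem}\label{thm:pcpu}
There is a unimodular random rooted graph $(G,\rho)$ such that, almost surely, $G$ has degrees at most $4002$, is nonamenable, and has $p_c(G)=p_u(G)=1/10$.
\end{theorem}

The first example in \cite{AH} is a tree of tori, whose analysis needs estimates on giant clusters derived from \cite{AP}. The second combines a tree of tori with a hierarchy of invariant partitions of a regular tree, and its analysis also uses the BK inequality and the indistinguishability theorem of Lyons and Schramm \cite{LS}. Here the threshold is instead produced by finite networks, whose crossing probabilities obey a one-variable recursion, and the partitions are replaced by finite binary trees. We use two classical facts about percolation.
\begin{enumerate}
\item[(A)] The Peierls bound $p_c(\Z^2)\leq 2/3$ \cite[Section 1.4]{G}.
\item[(B)] The Burton--Keane theorem \cite{BK,GKN}, in this special case: if $\Z^2$ acts by automorphisms on a connected, locally finite graph $H$ with finitely many vertex orbits, then for each $p$ there is almost surely at most one infinite cluster in $H[p]$.
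\end{enumerate}

The broad strategy is still that of \cite{AH}. In the first example, cutsets become impassable just below the threshold. In the second, amenable pieces supply uniqueness, a regular tree supplies expansion, and large pieces are kept apart so that a sum over paths converges. Sharpening a threshold by composing networks goes back to Moore and Shannon \cite{MS}. Recursions with a jump like that of Lemma~\ref{lem:D} are familiar from bootstrap percolation on trees \cite{CLR} and from hierarchical networks \cite{BSZ,NH}. Disorder that is constant along lines appears in \cite{JMP}, and the last step of Lemma~\ref{lem:unique} is an argument of H\"aggstr\"om and Peres \cite{HP}. See \cite{BPT,PT} for other unimodular examples made by inserting or attaching finite graphs, and \cite{Z} for recent examples of unbounded degree that percolate at criticality.

\section{Preliminary constructions}

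\subsection{Unimodular graphs from invariant ones}

A random rooted graph $(G,\rho)$ is \textbf{unimodular} if $\E\sum_v f(G,\rho,v)=\E\sum_v f(G,v,\rho)$ for every nonnegative measurable function $f$ of isomorphism classes of doubly rooted graphs. We use a standard way of choosing such a root; compare \cite{AL,BPT}.

Let $\Gamma$ be a countable group with identity $e$, and let $G$ be a random connected, locally finite graph whose vertex set is partitioned into finite nonempty \textbf{cells} $(V_\gamma)_{\gamma\in\Gamma}$. We call $G$ \textbf{$\Gamma$-invariant} if, for each $\gamma\in\Gamma$, the structures $(G,(V_\delta)_{\delta\in\Gamma})$ and $(G,(V_{\gamma\delta})_{\delta\in\Gamma})$ have the same law up to isomorphism. The graph may carry marks, such as a percolation configuration, which isomorphisms must then preserve.

\begin{lemma}\label{lem:root}
If $G$ is $\Gamma$-invariant, then every $f$ as above, which may also depend on the marks, satisfies
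\begin{equation}\label{eq:mtp}
\E\sum_{u\in V_e}\sum_{v}f(G,u,v)=\E\sum_{u\in V_e}\sum_{v}f(G,v,u).
\end{equation}
If moreover $\E|V_e|<\infty$, then biasing the law of $G$ by $|V_e|$ and choosing $\rho$ uniformly in $V_e$ gives a unimodular random rooted graph.
\end{lemma}

\begin{proof}
Let $F(\gamma,\delta)=\E\sum_{u\in V_\gamma}\sum_{v\in V_\delta}f(G,u,v)$. Invariance gives $F(e,\gamma)=F(\gamma^{-1},e)$, and summing over $\gamma$ gives \eqref{eq:mtp}. Dividing \eqref{eq:mtp} by $\E|V_e|$ proves the second claim.
\end{proof}

Biasing preserves almost sure properties, so we always work with the unbiased law.

\subsection{Series-parallel networks}

A \textbf{network} $X$ is a finite connected graph with two distinct marked vertices, its first and second \textbf{terminals}. It is \textbf{crossed} if an open path in $X$ joins the terminals, and $h_X(p)$ denotes the probability of this event. We use two operations.
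\begin{enumerate}
\item The network $XX$ consists of two copies of $X$ in series: the second terminal of one is identified with the first terminal of the other.
\item The network $\Phi_b(X)$ consists of $b$ disjoint copies of $X$ and two new vertices, which are its terminals. The new first terminal is joined by an edge to the first terminal of each copy, and likewise for the second.
\end{enumerate}
By independence,
\begin{equation}\label{eq:rules}
h_{XX}(p)=h_X(p)^2\qquad\text{and}\qquad h_{\Phi_b(X)}(p)=1-\bigl(1-p^2h_X(p)\bigr)^b.
\end{equation}

To \textbf{replace} an edge of $\Z^2$ by $X$, delete it and glue the terminals of a new copy of $X$ to its endpoints, with the first terminal on the left or at the bottom. We refer to the original vertices of $\Z^2$ as \textbf{sites}. Suppose that every edge has been replaced by some network. The crossed networks then form an independent percolation on $\Z^2$, and a site lies in an infinite cluster of this percolation exactly when it lies in an infinite cluster of the new graph. In particular, by (A), there is almost surely an infinite cluster if all the crossing probabilities are at least some constant greater than $2/3$.

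\section{Percolation at criticality}

\subsection{Networks with a jump}

Let $D_0$ be a single edge and let $D_{n+1}=\Phi_2(D_nD_n)$. By induction, $D_n$ has $2\cdot4^n$ vertices, its degrees are at most $4$, its terminals have degree at most $2$, and it can be drawn in the plane with both terminals on the outer face. Put $x_n(p)=h_{D_n}(p)$ and $q=\sqrt{27/32}$.

\begin{lemma}\label{lem:D}
We have $x_n(q)\geq 8/9$ for all $n$. If $p<q$, then $x_n(p)$ is nonincreasing in $n$ and $5^nx_n(p)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules}, $x_0=p$ and $x_{n+1}=g(px_n)$, where $g(y)=2y^2-y^4$ is increasing on $[0,1]$. Since $q\geq8/9$ and $g(8q/9)=g(\sqrt{2/3})=8/9$, the first claim follows by induction.

The maximum of $g(y)/y=2y-y^3$ on $(0,1]$ is attained at $\sqrt{2/3}$ and equals $1/q$. Hence $x_{n+1}\leq(p/q)x_n$, so that $x_n$ decreases to zero when $p<q$. It follows that $x_{n+1}\leq 2x_n^2\leq x_n/10$ for all large $n$.
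\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}}

Let $(I_i)_{i\in\Z}$ and $(J_j)_{j\in\Z}$ be independent random nonnegative integers with $\P(I_i\geq n)=\P(J_j\geq n)=5^{-n}$. Construct $G$ from $\Z^2$ by replacing
\[
\{(i,j),(i+1,j)\}\ \text{ by }\ D_{I_i}\qquad\text{and}\qquad\{(i,j),(i,j+1)\}\ \text{ by }\ D_{J_j}
\]
for all $i,j\in\Z$. This graph is planar and has degrees at most $8$. Let the cell $V_z$ consist of the site $z$ and the non-terminal vertices of the two networks with first terminal $z$. Then $G$ is $\Z^2$-invariant and $\E|V_0|\leq 4\,\E[4^{I_0}]<\infty$, so Lemma~\ref{lem:root} provides a unimodular root.

At $p=q$ every network is crossed with probability at least $8/9$. Thus $G[q]$ has an infinite cluster almost surely.

Now let $p<q$ and $n\geq0$. Define
\[
i_-=\max\{i<0:I_i\geq n\},\qquad i_+=\min\{i\geq0:I_i\geq n\},
\]
and define $j_\pm$ in the same way from $(J_j)$. The rectangle $(i_-,i_+]\times(j_-,j_+]$ contains the origin, and every lattice edge leaving it has been replaced by some $D_m$ with $m\geq n$. The number of these edges is $2(i_+-i_-)+2(j_+-j_-)$, which has mean at most $8\cdot5^n$. If the origin is in an infinite cluster, one of these networks is crossed. Averaging over both $G$ and the percolation, we obtain from Lemma~\ref{lem:D} that
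\[
\P(\text{the cluster of the origin in $G[p]$ is infinite})\leq 8\cdot5^nx_n(p)\xrightarrow[n\to\infty]{}0.
\]
Applying this to all rational $p<q$ shows that $p_c(G)=q$ almost surely. \qed

\begin{remark}
In the first example of \cite{AH}, only the root is random. The networks $D_n$ also give an example of this kind. Take the $9$-ary canopy tree, in which every vertex has a parent and every vertex of height $n\geq1$ has nine children of height $n-1$. Form the pairs $(v,w)$, where $v$ has height $n\geq0$ and $w\in\{0,1\}^n$. Join $(v,w)$ to each of $(v',w0)$ and $(v',w1)$ by a copy of $D_n$, where $v'$ is the parent of $v$. Since $2\cdot4<9$, the uniformly rooted finite subgraphs lying below higher and higher vertices converge locally to this graph with a random root, which is therefore unimodular. It percolates at $q$ because it contains a binary tree of networks and $8/9>1/2$. It does not percolate below $q$, because the finite part below a vertex of height $n$ is cut off by $2^{n+1}$ copies of $D_n$.
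\end{remark}

\section{Nonamenability without a nonuniqueness phase}

We first construct periodic graphs that are subcritical at $1/10$ and whose critical parameters tend to $1/10$. We then hang deep binary trees from their vertices, and join many copies of the resulting graphs through the leaves. The trees provide expansion, and their depth keeps the whole graph subcritical at $1/10$.

In this section all paths are self-avoiding, and paths of length zero are allowed. The \textbf{weight} of a path of length $j$ is $10^{-j}$, the probability that it is open when $p=1/10$. We write $W_H(v)$ for the total weight of the finite paths in $H$ starting at $v$.

\subsection{Periodic graphs with trees attached}

For $n\geq1$, let $E_n$ be the network obtained by applying $\Phi_{1000}$ a total of $n$ times to a path of length $n+1$, whose terminals are its endpoints. Let $A_n$ be $\Z^2$ with every edge replaced by $E_n$. The degrees of $A_n$ are at most $4000$.

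\begin{lemma}\label{lem:A}
For every $n$, the quantity $Z_n=\sup_vW_{A_n}(v)$ is finite. For every $p>1/10$ and all sufficiently large $n$, there is almost surely an infinite cluster in $A_n[p]$.
\end{lemma}

\begin{proof}
There are $1000^n$ paths between the terminals of $E_n$, each of length $3n+1$, so their total weight is $1/10$. Cut a path in $A_n$ at its visits to sites. Apart from an initial and a final piece, each lying within one network, every piece runs from one terminal of a network to the other. The pieces of the latter kind starting at a given site have total weight $4/10$. Hence $Z_n\leq C_n^2\sum_{j\geq0}(4/10)^j$, where $C_n<\infty$ bounds the number of paths that start at a given vertex and stay within one network.

Let $p>1/10$ and $\lambda=1000p^2$, so that $\lambda>10$ and $\lambda p>1$. By \eqref{eq:rules}, $h_{E_n}(p)=y_n$, where $y_0=p^{n+1}$ and
\[
y_{j+1}=1-(1-p^2y_j)^{1000}\geq\frac{\lambda y_j}{1+\lambda y_j}.
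\]
Here we used that $(1-x)^b(1+bx)\leq(1-x^2)^b\leq1$ for $x\in[0,1]$ and $b\geq1$. Thus $1/y_{j+1}\leq1+1/(\lambda y_j)$, and iterating gives
\[
\frac1{h_{E_n}(p)}\leq\sum_{j=0}^{n-1}\lambda^{-j}+\frac1{\lambda^np^{n+1}}\leq\frac{10}9+\frac1{p(\lambda p)^n}.
\]
So $h_{E_n}(p)>2/3$ for all large $n$, and the second claim follows from (A).
\end{proof}

Choose $k_n\geq1$ with $10^{-k_n}Z_n\leq1/5$. Let $H_n$ be obtained from $A_n$ by making each vertex the root of its own complete binary tree of depth $k_n$. The vertices at depth $k_n$ in these trees are the \textbf{leaves} of $H_n$.

\begin{lemma}\label{lem:H}
We have $W_{H_n}(\ell)\leq3/2$ for every $n$ and every leaf $\ell$ of $H_n$.
\end{lemma}

\begin{proof}
Within one binary tree, at most $2^j$ paths of length $j$ start at a given leaf, and the same is true of the root. In either case the total weight is at most $\sum_j(2/10)^j=5/4$. A path from $\ell$ that does not stay in its own tree must climb $k_n$ edges to the root, follow a path in $A_n$, and finish with a path from the root of another tree. Therefore
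\[
W_{H_n}(\ell)\leq\frac54+10^{-k_n}Z_n\cdot\frac54\leq\frac32.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:pcpu}}

Translations give a free action of $\Z^2$ on the vertices of $H_n$, written $v\mapsto v+z$, with finitely many orbits. Fix a set $O_n$ of orbit representatives and a leaf $\ell_n$ of $H_n$. Let $(N_i)_{i\in\Z}$ be independent and identically distributed, with $\P(N_i=n)$ proportional to $2^{-n}/|O_n|$ for $n\geq1$. Let $T$ be the $4$-regular tree, viewed as the Cayley graph of the free group $F_2$.

For each $(i,t)\in\Z\times T$, take a copy of $H_{N_i}$ and call it the \textbf{sheet} $(i,t)$. We construct $G$ from the disjoint union of the sheets by adding two kinds of edges, which we call \textbf{links}.
\begin{enumerate}
\item \textbf{$T$-links.} Whenever $s$ and $t$ are adjacent in $T$, join every leaf of the sheet $(i,s)$ to the same leaf of the sheet $(i,t)$.
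\item \textbf{$\Z$-links.} For every $z\in\Z^2$, join the leaf $\ell_{N_i}+z$ of the sheet $(i,t)$ to the leaf $\ell_{N_{i+1}}+z$ of the sheet $(i+1,t)$.
\end{enumerate}
Links are incident only to leaves, and each leaf meets at most six of them. The graph $G$ is connected and has degrees at most $4002$. Let $\Gamma=\Z^2\times\Z\times F_2$, and let the cell $V_{(z,i,t)}$ be the set $O_{N_i}+z$ in the sheet $(i,t)$. Then $G$, with its links marked, is $\Gamma$-invariant, and $\E|V_e|=\E|O_{N_0}|<\infty$. Lemma~\ref{lem:root} therefore provides a unimodular root.

Since $p_c\leq p_u$, Theorem~\ref{thm:pcpu} follows from the next three lemmas, with the last applied to all rational $p\in(1/10,1)$.

\begin{lemma}
The graph $G$ is nonamenable.
\end{lemma}

\begin{proof}
Orient the edges of the binary trees away from their roots, orient the $T$-links away from a fixed vertex of $T$, and leave all other edges unoriented. A leaf has at least three outgoing edges and at most two incoming ones. Any other vertex has two outgoing edges and at most one incoming one. So outdegree minus indegree is at least $1$ everywhere. When we sum this over a finite set $K$, the edges inside $K$ cancel, leaving $|\partial_EK|\geq|K|\geq\frac1{4002}\sum_{v\in K}\deg(v)$.
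\end{proof}

\begin{lemma}
Almost surely, all clusters of $G[1/10]$ are finite.
\end{lemma}

\begin{proof}
Let $\ell$ be a leaf. A path from $\ell$ that uses $m$ links splits into these links and $m+1$ paths, each of which starts at a leaf and stays in one sheet. By Lemma~\ref{lem:H},
\[
W_G(\ell)\leq\sum_{m\geq0}\Bigl(\frac32\Bigr)^{m+1}\Bigl(\frac6{10}\Bigr)^m=15.
\]
The cluster of $\ell$ thus has expected size at most $15$ and is almost surely finite. Since $G$ is connected, the cluster of every other vertex is almost surely finite too.
\end{proof}

\begin{lemma}\label{lem:unique}
If $1/10<p<1$, then $G[p]$ almost surely has exactly one infinite cluster.
\end{lemma}

\begin{proof}
Fix $p'\in(1/10,p)$. Realize $G[p]$ as $\omega=\omega'\cup\eta$, where, given $G$, the configurations $\omega'$ and $\eta$ are independent percolations with parameters $p'$ and $(p-p')/(1-p')>0$. Let $U$ be the set of vertices that are joined to infinity by $\omega'$ within their own sheet. Every positive integer occurs among the $N_i$, so Lemma~\ref{lem:A} shows that $U$ is almost surely nonempty.

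For each finite connected set $S\subset\Z\times T$, the sheets indexed by $S$ and the links between them form a connected graph on which $\Z^2$ acts with finitely many orbits. By (B), almost surely none of these countably many graphs contains two infinite $\omega'$-clusters. Any two sheets lie in one such graph, so all of $U$ lies in a single infinite cluster of $\omega$.

It remains to show that every infinite cluster of $\omega$ meets $U$. Let $d(v)$ be the distance in $G$ from $v$ to $U$. For a cluster $C$ of $\omega$, let $M(C)$ be the nonempty set of vertices of $C$ at which $d|_C$ is minimal.

We claim that, almost surely, $M(C)$ is finite for every cluster $C$ disjoint from $U$. Fix $r\geq1$, and condition on $G$, on $\omega'$, and on the restriction of $\eta$ to the edges with both ends in $\{d\geq r\}$. This determines the clusters of the restriction of $\omega$ to $\{d\geq r\}$. The edges from $\{d=r\}$ to $\{d=r-1\}$ still belong to $\eta$ independently with a fixed positive probability. Hence, almost surely, each of these clusters that contains infinitely many vertices of $\{d=r\}$ has an $\omega$-open edge to $\{d=r-1\}$. A cluster $C$ of $\omega$ with $\min_Cd=r$ is one of these clusters and has no such edge. This proves the claim.

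Finally, let every vertex of every infinite cluster $C$ disjoint from $U$ send one unit of mass, divided equally among the vertices of $M(C)$. The graph $G$ marked with its links, $\omega'$ and $\omega$ is $\Gamma$-invariant. By \eqref{eq:mtp}, the expected mass received by a cell is at most $\E|V_e|<\infty$. But if such a cluster $C$ exists, the vertices of $M(C)$ receive infinite mass. So almost surely there is none.
\end{proof}

\end{document}
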